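\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lp}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A short proof of the relativistic Hilbert expansion]
{A short proof of the Hilbert expansion from the Boltzmann equation
to relativistic fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Speck and Strain on
the hydrodynamic limit from the relativistic Boltzmann equation to the
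relativistic Euler equations, for hard and soft potentials. The integral
kernel of the linearized collision operator is never computed. One truncation
lemma, proved by Lorentz invariance, yields the coercivity estimate, the decay
of the Hilbert coefficients and the existence of the solution. Together with
one dispersive inequality, it also yields the $L^\infty$ bound. Two points in
the printed statement need correction, and we explain both by examples.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

A dilute gas of identical particles in Minkowski space is described by a
density $F^\eps(t,x,p)$, where $x\in\RR^3$ is position and $p\in\RR^3$ is
momentum. We choose units in which the rest mass, the speed of light and
Boltzmann's constant equal $1$. The relativistic Boltzmann (rB) equation is
\begin{equation}\label{rB}
DF^\eps=\frac1\eps\,Q(F^\eps,F^\eps),\qquad D=\partial_t+\hat p\cdot\nabla_x,
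\end{equation}
where $\hat p=p/p^0$, $p^0=(1+|p|^2)^{1/2}$, $Q$ is the collision operator and
$\eps$ is the Knudsen number. Speck and Strain \cite[Theorem 2]{SS} showed that
a smooth solution of the relativistic Euler (rE) equations, whose temperature
and velocity vary moderately, is the limit of solutions of \eqref{rB} of the
form
\begin{equation}\label{expansion}
F^\eps=M+\sum_{k=1}^6\eps^kF_k+\eps^3R .
\end{equation}
Here $M$ is the local Maxwellian of the fluid, and only the remainder $R$
depends on $\eps$.

Their proof couples an $L^2$ estimate for $R$ with an $L^\infty$ estimate. Its
hard steps rest on the integral kernel of the linearized collision operator,
which is computed in closed form, bounded pointwise, and inserted into a twice
iterated Duhamel formula. Those steps are quoted from \cite{StrainSoft}, and
the construction of the $F_k$ is only outlined.

We keep the two norms and the scheme of the $L^2$ estimate. We replace the rest
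by two arguments.

\begin{enumerate}
\item We truncate the set of collisions instead of estimating a kernel
(Lemma \ref{L:trunc}). The collisions outside a compact set contribute little.
The remaining ones spread the outgoing momentum with a bounded density, because
the recoil of a particle at rest is isotropic and its energy is uniformly
distributed. This lemma treats hard and soft potentials together, and it serves
in every function space that we need.
\item We close the $L^\infty$ estimate on the scalar function
$\int_{p^0\le N}|R|\,dp$. One dispersive inequality in $L^4_x$ controls this
function. No iterated collision integral and no case analysis occur.
\end{enumerate}

We include the construction of the $F_k$ and the proofs of existence,
uniqueness and positivity. No estimate for the collision operator is quoted.

Our statement differs from the printed one in two respects. First, the supremum
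norm of the initial remainder is weighted by a global Maxwellian. This is the
norm used in the proof in \cite{SS}, and with the printed weight the estimate
is false. Second, we state a hypothesis \eqref{H3} which that proof leaves
implicit. It is automatic for the hard and soft potentials of
\cite{StrainSoft}, and without it the coercivity estimate invoked in \cite{SS}
can fail. Both assertions are proved in Section \ref{S:examples}.

\subsection{Notation and conventions}

All functions are Borel measurable. The norms $\|\cdot\|_2$ and
$\|\cdot\|_\infty$ are taken over $(x,p)$, and
$\|h\|_{\infty,\ell}=\|(p^0)^\ell h\|_\infty$. Norms written with single bars
involve only $p$. We use true suprema. Since $Q$ respects null sets, by
property (S) below, the proofs also apply to essential suprema. We put
\[
\cH^m=\bigcap_{j=0}^mC^j\big([0,T];H^{m-j}(\RR^3_x)\big),
\qquad e_\kappa(p)=e^{-\kappa p^0}.
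\]
Constants $C,c>0$ do not depend on $\eps$ or on the truncation parameter $N$,
unless a subscript or the context says so.

A \emph{solution} of \eqref{rB} is a function with $|F|\le Ce_\kappa$ for some
$C,\kappa>0$, which is Lipschitz along each characteristic
$t\mapsto(t,x+t\hat p,p)$ and satisfies \eqref{rB} almost everywhere along it.
It is \emph{classical} if it is $C^1$ in $(t,x)$ for every $p$.

\subsection{Lorentzian geometry and the collision operator}

Let $\lp pq=p^0q^0-p\cdot q$. Since $q^0-|q|\ge1/(2q^0)$,
\begin{equation}\label{lor}
\frac{p^0}{2q^0}\le\lp pq\le2p^0q^0 .
\end{equation}
The relative momentum $g\geq0$ is defined by $g^2=2\lp pq-2$, and $s=g^2+4$.
We have $s\le4p^0q^0$ and $s\le(p^0+q^0)^2$.

A \emph{collision} $(p,q,p',q')$ satisfies $p+q=p'+q'$ and
$p^0+q^0=p'^0+q'^0$. It is parametrized by $p$, $q$ and the direction
$\omega\in\mathbb S^2$ of $p'$ in the center-of-momentum frame. The scattering
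angle $\vartheta$ is the angle between $p$ and $p'$ in that frame. There all
four momenta have length $g/2$, which gives
\begin{equation}\label{angles}
2\lp p{p'}-2=2\lp q{q'}-2=g^2\sin^2\tfrac\vartheta2,\qquad
2\lp q{p'}-2=g^2\cos^2\tfrac\vartheta2 .
\end{equation}
Given a cross-section $\sigma$, let
$B=g\sqrt s\,\sigma(g,\vartheta)/(4p^0q^0)$. We use the symmetric form of the
collision operator,
\[
Q(F,G)=\frac12\int B\,\big[F(p')G(q')+G(p')F(q')-F(p)G(q)-G(p)F(q)\big]
\,dq\,d\omega .
\]
We write $\bar Q$ for the same expression with four plus signs. Two standard
facts are used; see \cite{dG,StrainCoord}.
\begin{itemize}
\item[(I)] The measure $d\mu=dp/p^0$, the quantities $g$ and $\vartheta$, and
the measure $d\omega$ on the outgoing pairs $(p',q')$ are Lorentz invariant.
\item[(S)] The measure $B\,dp\,dq\,d\omega$ is preserved by the maps that send
$(p,q,p',q')$ to $(q,p,q',p')$ and to $(p',q',p,q)$.
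\end{itemize}
Let $\phi=(1,p^1,p^2,p^3,p^0)$. Property (S) gives $\int\phi\,Q(F,G)\,dp=0$.

\subsection{Hypotheses on the collision kernel}

Fix $\theta_M>0$ and let $J(p)=e^{-p^0/\theta_M}$. As in \cite{SS}, we assume
\begin{gather}
0\le\sigma(g,\vartheta)\le(C_1g^a+C_2g^{-b})\sin^\gamma\vartheta,\label{H1}\\
C^{-1}\nu(p)\le\int BJ(q)\,dq\,d\omega\le C\nu(p),
\qquad\nu(p):=(p^0)^{\beta/2},\label{H2}
\end{gather}
where $C_1,C_2\ge0$, $\gamma>-2$, $0\le a<\min(2,2+\gamma)$,
$0\le b<\min(4,4+\gamma)$ and $-4<\beta<2$. We also assume that, for every
$A>0$,
\begin{equation}\label{H3}
\int_{q^0\le A,\ g\sin\vartheta\le A}B\,dq\,d\omega=o(\nu(p))
\qquad\text{as }|p|\to\infty .
\end{equation}

\begin{remark}\label{R:H3}
Let $\beta_0=a$ if $C_1>0$, and $\beta_0=-b$ if $C_1=0$. For $q^0\le A$ and
large $p$, the quantity $g^2$ is comparable to $p^0$, and $B\le\sigma$. By
\eqref{H1}, the integral in \eqref{H3} is therefore
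$O\big((p^0)^{(\beta_0-2-\gamma)/2}\big)$. So \eqref{H3} follows from
\eqref{H1} whenever $\beta>\beta_0-2-\gamma$. This covers every kernel with
$\beta\ge0$, in particular the hard potentials ($\beta=a$), and it covers the
soft potentials ($C_1=0$, $\beta=-b$). We make no claim for kernels that
violate \eqref{H3}.
\end{remark}

\subsection{Maxwellians and the relativistic Euler equations}

The Maxwellian with proper number density $n$, temperature $\theta$ and
four-velocity $u$ is
\[
M=\frac{n}{4\pi\theta K_2(1/\theta)}\,e^{-\lp up/\theta}=e^{\xi\cdot\phi},
\]
where $K_2$ is the modified Bessel function and $\xi\in\RR^5$ is a smooth
function of $(n,\theta,u)$. It satisfies $M(p')M(q')=M(p)M(q)$. Its moments are
the particle current and the energy-momentum tensor of a perfect fluid
\cite{dG}. The rE system with the kinetic equation of state, which is the
system considered in \cite{SS}, is thus
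\begin{equation}\label{rE}
\int\phi\,DM\,dp=0 .
\end{equation}
As in \cite{SS}, we consider solutions for which
\begin{equation}\label{JM}
C_0^{-1}J\le M\le C_0J^\alpha\qquad\text{for some }C_0>0,\
\alpha\in(\tfrac12,1).
\end{equation}
Let $\Xi$ be the set of $\xi$ for which \eqref{JM} holds. It is closed and
convex. Evaluating \eqref{JM} at five momenta where the vectors $\phi$ are
independent shows that it is bounded. Hence $\Xi$ is compact.

\subsection{Statement of main results}

The coefficients $F_1,\dots,F_6$ are constructed in Proposition
\ref{P:hilbert}. The size of the initial remainder is measured by
\[
\cN_\ell=\eps^{3/2}\big\|R(0)/\sqrt J\big\|_{\infty,\ell}
+\big\|R(0)/\sqrt{M(0)}\big\|_2 .
\]

\begin{theorem}\label{T:main}
Assume \eqref{H1}--\eqref{H3}. Let $(n,\theta,u)$ be a solution of \eqref{rE}
on $[0,T]\times\RR^3$ that satisfies \eqref{JM} and whose first derivatives
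belong to $\cH^{14}$. There are $\eps_0,c_0>0$ with the following property.
Let $0<\eps\le\eps_0$, and let $F^\eps(0)$ be given by \eqref{expansion} with
$\cN_9\le c_0\eps^{-1/2}$. Then \eqref{rB} has a unique solution on $[0,T]$
with these data. For every $\ell\ge9$ its remainder satisfies
\begin{equation}\label{main}
\eps^{3/2}\sup_{0\le t\le T}\big\|R(t)/\sqrt J\big\|_{\infty,\ell}
+\sup_{0\le t\le T}\big\|R(t)/\sqrt{M(t)}\big\|_2\le C_{T,\ell}(\cN_\ell+1).
\end{equation}
Moreover,
\begin{equation}\label{conv}
\sup_{0\le t\le T}\|F^\eps(t)-M(t)\|_2
+\sup_{0\le t\le T}\|F^\eps(t)-M(t)\|_\infty\le C_T\,\eps .
\end{equation}
If $F^\eps(0)\ge0$, then $F^\eps\ge0$. The solution is classical if, for some
$\kappa>0$, the function $e^{\kappa p^0}\nabla_xF^\eps(0)$ is bounded and is
uniformly continuous in $x$, uniformly in $p$. The constants depend only on
$\sigma$, $T$, the fluid solution, the $F_k$ and, where indicated, $\ell$.
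\end{theorem}

\begin{remark}
Since $J\le C_0M$, the estimate \eqref{main} also bounds
$\eps^{3/2}\|R/\sqrt M\|_{\infty,\ell}$, which is the quantity on the left in
\cite{SS}. The condition on $\cN_9$ holds, for small $\eps$, for any family of
data with $\cN_9$ bounded.
\end{remark}

\begin{remark}
The theorem in \cite{SS} asks for a sufficiently regular fluid solution. We
use $\cH^{14}$ as an explicit sufficient condition, and only to construct the
$F_k$. The estimates for $R$ need nothing beyond the bounds \eqref{Fk}. Some
differentiability of $R(0)$ is of course necessary for a classical solution.
\end{remark}

\subsection{Historical background}

The use of a truncated Hilbert expansion together with a global comparison
Maxwellian is due to Caflisch \cite{Caf}. The $L^2$--$L^\infty$ method is due to
Guo \cite{Guo}. Guo, Jang and Jiang \cite{GJJ1,GJJ2} applied it to the Euler
limit, and the momentum splitting in Lemma \ref{L:L2} is theirs. The
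relativistic kernel estimates come from \cite{DE,GS,StrainSoft}. After
\cite{SS}, the method was extended to the Vlasov--Maxwell--Boltzmann system in
\cite{GX}. The closest later work is that of Wang and Xiao \cite{WX}. They
treat a constant cross-section uniformly in the speed of light, again through
the explicit kernel, and they weight the initial data by $\sqrt J$ as we do.
For the relativistic Landau equation, Ouyang, Wu and Xiao \cite{OWX} use a
weighted energy method, which requires spatial derivatives of the data.

Several of our tools have precedents. Compactness of the linearized operator
is proved by approximation in \cite{Grad,LS}, and an invariant cutoff in $g$
appears in \cite{StrainSoft}. Transferring an inverse between function spaces
through a splitting into small and regular parts is in the spirit of
\cite{GMM}. The smoothing behind Lemma \ref{L:Linf} is the one found by Vidav
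\cite{Vidav} and used in \cite{Guo}. A separate estimate of the velocity
integral of the solution occurs in \cite{DHWY}, and dispersive inequalities
for free transport are classical \cite{CP}. Time-dependent exponential
weights, as in Lemma \ref{L:comp}, appear in \cite{UA,OWX}.

\subsection{Outline of the structure of the article}

Section \ref{S:coll} concerns the collision operator at a fixed point $(t,x)$.
Section \ref{S:rB} constructs the expansion and proves Theorem \ref{T:main}.
Section \ref{S:examples} contains the two examples and is not used in the
proof.

\section{The collision operator}\label{S:coll}

\subsection{Truncation of the set of collisions}

\begin{lemma}\label{L:freq}
We have $\int B\,(q^0)^{-5}\,dq\,d\omega\le C\nu(p)$.
\end{lemma}

\begin{proof}
The function $\Psi(p,q)=p^0q^0\int B\,d\omega$ is Lorentz invariant. Apply
\eqref{H2} in the rest frame of a momentum $r$. By \eqref{lor} and
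$|1+\beta/2|<2$,
\[
\int\Psi(p,q)\,e^{-\lp qr/\theta_M}\,d\mu(q)\le C\lp pr^{1+\beta/2}
\le Cp^0\nu(p)\,(r^0)^2 .
\]
Integrate against $(r^0)^{-5}d\mu(r)$. The right side becomes $Cp^0\nu(p)$. On
the left keep only those $r$ with $\lp qr\le2$. They satisfy $r^0\le4q^0$, and
their measure does not depend on $q$.
\end{proof}

Let $\chi_N$ be the indicator of the set of collisions with
\[
p^0+q^0\le N\qquad\text{and}\qquad g\sin\vartheta\ge1/N .
\]
It is invariant under the symmetries in (S). Put $m'=\min(p'^0,q'^0)$.

\begin{lemma}[Truncation]\label{L:trunc}
For every $\delta>0$,
\begin{equation}\label{small}
\lim_{N\to\infty}\ \sup_p\ \frac1{\nu(p)}
\int(1-\chi_N)B\,e^{-\delta(q^0+m')}\,dq\,d\omega=0 .
\end{equation}
For every $N\geq1$ and every function $h$,
\begin{equation}\label{regular}
\int\chi_NB\,\big(|h(q)|+|h(p')|+|h(q')|\big)\,dq\,d\omega
\le C_N\one_{p^0\le N}\int_{r^0\le N}|h(r)|\,dr .
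\end{equation}
\end{lemma}

\begin{proof}
Let $\eta>0$. By Lemma \ref{L:freq}, the collisions with $q^0+m'>A$ contribute
at most $Ce^{-\delta A/2}\nu$ to the integral in \eqref{small}. Fix $A$ so that
this is at most $\eta\nu$. For the other collisions, \eqref{angles} and
\eqref{lor} give
\[
g\sin\vartheta\le2\min\big(g\sin\tfrac\vartheta2,\,g\cos\tfrac\vartheta2\big)
\le4\sqrt{q^0m'}\le2A .
\]
By \eqref{H3} they contribute at most $\eta\nu$ when $p^0$ exceeds some number
$P$. If $p^0\le P$ and $N\ge P+A$, those with $\chi_N=0$ satisfy
$g\sin\vartheta<1/N$. By \eqref{H1} they contribute at most
\[
C_{A,P}\,N^{-\kappa}\int_{g\le P+A}g^{1-b-\kappa}\,d\mu(q)
\int\sin^{\gamma-\kappa}\vartheta\,d\omega,
\qquad0<\kappa<\min(4-b,2+\gamma).
\]
Both integrals are finite and independent of $p$, as one sees in the rest frame
of $p$, where $g$ is comparable to $|q|$. This proves \eqref{small}.

Where $\chi_N=1$, all four energies are at most $N$ and $B\le C_N$. So the term
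$h(q)$ in \eqref{regular} is immediate. The substitution $\omega\to-\omega$
exchanges $p'$ and $q'$ and preserves $\chi_N$. It therefore suffices to show
that the image $\pi$ of the measure
\[
\one_{\{g\le N,\ g\sin\vartheta\ge1/N\}}\,d\mu(q)\,d\omega
\]
under $(q,\omega)\mapsto p'$ satisfies $\pi\le C_N\mu$. This assertion is
Lorentz invariant, so we may take $p=0$. Then $\pi$ is rotation invariant, and
\eqref{angles} reads
\[
p'^0=1+\tfrac12g^2\sin^2\tfrac\vartheta2 .
\]
For fixed $q$, the quantity $\sin^2(\vartheta/2)$ is uniformly distributed on
$[0,1]$ under $d\omega$. Since $g\ge1/N$ and $\mu\{g\le N\}<\infty$, the
distribution of $p'^0$ under $\pi$ has a density bounded by $C_N$. It is
supported in $p'^0\ge1+1/(8N^2)$. In polar coordinates
$d\mu(p')=|p'|\,dp'^0\,d\Omega$, and so $\pi\le C_N\mu$.
\end{proof}

\subsection{Estimates for the collision operator}

Call a function $W(p)$ \emph{admissible} if there are
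$\lambda\in(\frac12,\alpha)$ and $C_W$ such that
\begin{equation}\label{adm}
C_W^{-1}J^\lambda\le W\le C_W\sqrt J\,(p^0)^{-9},\qquad
W(p')W(q')\le C_WW(p)\sqrt{J(q)}
\end{equation}
for all collisions. For example, $J^\lambda$ is admissible. Let $X_W$ be the
Banach space with norm $|R|_W=\sup_p|R|/W$. For $M=e^{\xi\cdot\phi}$ with
$\xi\in\Xi$, put
\[
(R,G)_M=\int\frac{RG}M\,dp,\qquad|R|_M^2=(R,R)_M,\qquad|R|_\nu^2=(\nu R,R)_M .
\]
The linearized operator is $L=-2Q(M,\cdot)=\nu_M-K$, where
$\nu_M=\int BM(q)\,dq\,d\omega$ and
\[
KR=\int B\,\big[M(q')R(p')+M(p')R(q')-M(p)R(q)\big]\,dq\,d\omega .
\]
By \eqref{H2}, \eqref{JM} and Lemma \ref{L:freq}, $c\nu\le\nu_M\le C\nu$. We
split $K=K_N+K^N$ by inserting $\chi_N$ and $1-\chi_N$ into the integral.

\begin{lemma}\label{L:est}
Let $W$ be admissible. There are numbers $\eta_N\to0$ such that
\begin{gather}
|Q(F,G)|\le C\nu W|F|_W|G|_W,\qquad
|(Q(V,R),R)_M|\le C|V|_W|R|_\nu^2,\label{Qest}\\
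|K_NR|\le C_N\nu W\one_{p^0\le N}\int_{r^0\le N}|R|\,dr,\qquad
|K^NR|\le\eta_N\nu W|R|_W,\label{Kest}\\
|(K^NR,G)_M|\le\eta_N|R|_\nu|G|_\nu .\label{KL2}
\end{gather}
The constants are uniform in $\xi\in\Xi$, and they depend on $W$ only through
$\lambda$ and $C_W$.
\end{lemma}

\begin{proof}
The first bound in \eqref{Qest} follows from \eqref{adm} and Lemma
\ref{L:freq}. For the second, let $|V|_W=1$ and $f=R/\sqrt M$. The integrand of
$(Q(V,R),R)_M$ has four terms. Since $W\le C\sqrt M(p^0)^{-9}$, each is at most
a constant times
\[
B\sqrt{M(q)}\,|f(p)|\,(p_1^0)^{-9}|f(p_2)|
\le B\big[M(q)f(p)^2+(p_1^0)^{-18}f(p_2)^2\big],
\]
where $(p_1,p_2)$ is one of $(p,q)$, $(q,p)$, $(p',q')$, $(q',p')$. By (S) we
may replace $(p_1,p_2)$ by $(q,p)$ in the last term, and Lemma \ref{L:freq}
applies.

The first bound in \eqref{Kest} is \eqref{regular}. Let
$2\delta=(\alpha-\lambda)/\theta_M$, so that $M\le CWe_{2\delta}$ and
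$\sqrt J+\sqrt M\le Ce_{2\delta}$. By \eqref{adm} and $m'\le p^0+q^0$,
\[
M(q')W(p')+M(p')W(q')+M(p)W(q)\le CW(p)\,e^{-\delta(q^0+m')} .
\]
The second bound in \eqref{Kest} now follows from \eqref{small}.

Finally, let $h=G/\sqrt M$. Then $(K^NR,G)_M$ is the integral against
$(1-\chi_N)B\,dp\,dq\,d\omega$ of
\[
h(p)\Big[\sqrt{M(q)M(q')}\,f(p')+\sqrt{M(q)M(p')}\,f(q')
-\sqrt{M(p)M(q)}\,f(q)\Big].
\]
Each square root is at most $Ce^{-\delta(q^0+m')}$. Each is also invariant
under a symmetry from (S) that exchanges $p$ with the corresponding argument of
$f$. The Cauchy--Schwarz inequality and \eqref{small} give \eqref{KL2}.
\end{proof}

\subsection{The linearized operator}

By (S), the operator $L$ is symmetric for $(\cdot,\cdot)_M$. With
$\varphi=R/M$,
\begin{equation}\label{dirichlet}
(LR,R)_M=\frac14\int BM(p)M(q)
\big[\varphi(p)+\varphi(q)-\varphi(p')-\varphi(q')\big]^2\,dp\,dq\,d\omega .
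\end{equation}
The next lemma is classical when $\sigma>0$; see \cite{dG}. We include a proof
because our hypotheses allow $\sigma$ to vanish on a large set.

\begin{lemma}\label{L:null}
If $|R|_\nu<\infty$ and $(LR,R)_M=0$, then $R=M\,y\cdot\phi$ almost everywhere,
for some $y\in\RR^5$.
\end{lemma}

\begin{proof}
The bracket in \eqref{dirichlet} vanishes for almost every collision with
$\sigma>0$. This property of $\varphi$ is Lorentz invariant, and the span of
$\phi$ is closed in $L^1_{\rm loc}$. By mollifying over the Lorentz group we
may therefore assume that $\varphi$ is smooth. By \eqref{H2}, the essential
support of $\sigma$ contains a point $(g_0,\vartheta_0)$ with $g_0>0$ and
$0<\vartheta_0<\pi$. By continuity the bracket vanishes for all collisions with
these parameters.

Call $p$ and $q$ \emph{neighbors} if $g(p,q)=g_0$. Any two points of
$\mathbb S^2$ are joined by a chain of steps of angle $\vartheta_0$. So if $p$
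and $q$ are neighbors, $\varphi(p')+\varphi(q')$ does not depend on $\omega$.
The tangent vectors at $(p,q)$ to the surface of outgoing pairs are $(z,-z)$
with $z\perp\hat p-\hat q$. Hence, for some scalar $c(p,q)=c(q,p)$,
\[
\nabla\varphi(p)-\nabla\varphi(q)=c(p,q)\,(\hat p-\hat q).
\]
Let $p,q,r$ be pairwise neighbors. They form an equilateral triangle in the
mass shell, which is a hyperbolic space, so $\hat p,\hat q,\hat r$ are not
collinear. Adding the three relations gives $c(p,q)=c(p,r)$. In the rest frame
of $p$, its neighbors form a sphere, and two of them are neighbors of each
other when they subtend a certain fixed angle in $(0,\pi)$. The chain argument
shows that $c(p,q)$ does not depend on $q$. Any two momenta are joined by a
chain of neighbors, so $c$ is constant, and then so is
$\nabla\varphi-c\hat p=\nabla(\varphi-cp^0)$.
\end{proof}

\begin{lemma}[Coercivity]\label{L:coer}
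For all $\xi\in\Xi$, $\kappa>0$ and $R$ with $|R|_M+|R|_\nu<\infty$,
\begin{equation}\label{coer}
\int\min(p^0,\kappa\nu)\,\frac{R^2}M\,dp\le C|R|_M^2+C\kappa\,(LR,R)_M .
\end{equation}
\end{lemma}

\begin{proof}
Consider the self-adjoint operator
$\mathcal T_\xi=(\nu_MM)^{-1/2}K\,(M/\nu_M)^{1/2}$ on $L^2(\RR^3)$. If $K$ is
replaced by $K_N$, then by \eqref{regular} the operator has a bounded,
compactly supported kernel and is norm continuous in $\xi$. By \eqref{KL2},
$\mathcal T_\xi$ is the norm limit of these operators, uniformly in $\xi$. So it
is compact and norm continuous in $\xi$. By \eqref{dirichlet} and Lemma
\ref{L:null}, its largest eigenvalue is $1$, with multiplicity five. The sixth
min-max value is continuous in $\xi$, so it stays away from $1$ on the compact
set $\Xi$. This means that
\[
|R-\Pi R|_\nu^2\le C(LR,R)_M ,
\]
where $\Pi$ is the orthogonal projection onto the span of $M\phi$ in the
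Hilbert space $Y=L^2(\nu_MM^{-1}dp)$. Also $|\Pi R|\le C|R|_M\,p^0M$. To obtain
\eqref{coer}, use the weight $p^0$ on $\Pi R$ and the weight $\kappa\nu$ on
$R-\Pi R$.
\end{proof}

To invert $L$ we add a term of rank five:
\[
\widetilde LG=LG+\nu M\,\phi\cdot\int\nu\phi\,G\,dp .
\]

\begin{lemma}[Inversion]\label{L:inv}
If $W$ is admissible and $\xi\in\Xi$, then $\nu^{-1}\widetilde L$ is an
isomorphism of $X_W$. If $\widetilde LG=S$ and $\int\phi S\,dp=0$, then $LG=S$.
\end{lemma}

\begin{proof}
On $Y$, the operator $\nu_M^{-1}\widetilde L$ is a compact perturbation of the
identity. It is injective, by Lemma \ref{L:null} and the identity
$(\widetilde LG,G)_M=(LG,G)_M+|\int\nu\phi G\,dp|^2$. Hence it is invertible on
$Y$. Let $S/\nu\in X_W\subset Y$, and let $G\in Y$ solve $\widetilde LG=S$.
Then
\[
(I-\nu_M^{-1}K^N)\,G
=\nu_M^{-1}\Big(S+K_NG-\nu M\,\phi\cdot\int\nu\phi\,G\,dp\Big).
\]
The right side lies in $X_W$ by \eqref{Kest}, and it depends only on the class
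of $G$ in $Y$. For large $N$, the operator $\nu_M^{-1}K^N$ has norm at most
$\frac12$ on both $X_W$ and $Y$. The Neumann series thus gives a unique
representative of $G$ in $X_W$ that satisfies the equation everywhere. So
$\nu^{-1}\widetilde L$ is bijective on $X_W$, and it is bounded by
\eqref{Qest}. For the last assertion, integrate $\widetilde LG=S$ against
$\phi$. Since $\int\nu M\,\phi\otimes\phi\,dp$ is invertible, this gives
$\int\nu\phi G\,dp=0$.
\end{proof}

\section{The relativistic Boltzmann equation}\label{S:rB}

From now on $M$ is the Maxwellian of the fluid solution in Theorem
\ref{T:main}. Thus $\xi(t,x)\in\Xi$ and $\nabla_{t,x}\xi\in\cH^{14}$.

\subsection{The Hilbert expansion}

With $F_0=M$, the coefficients in \eqref{expansion} must satisfy
\begin{equation}\label{hier}
LF_k=S_k:=\sum_{i+j=k,\ i,j\ge1}Q(F_i,F_j)-DF_{k-1},\qquad1\le k\le6 .
\end{equation}
We use two standard facts. First, for $2\le m\le14$, the space $\cH^m$ is an
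algebra, is stable under multiplication by smooth functions of $\xi$, and
embeds in $L^\infty_t(L^2_x\cap L^\infty_x)$. Second, let
$\mathbf A^0,\dots,\mathbf A^3$ be bounded symmetric matrices with first
derivatives in $\cH^{14}$ and with $\mathbf A^0\ge c>0$. If $3\le m\le13$,
$f\in\cH^m$ and $y(0)\in H^m$, then the linear system
\begin{equation}\label{hyp}
\partial_t(\mathbf A^0y)+\sum_{j=1}^3\partial_j(\mathbf A^jy)=f
\end{equation}
has a unique solution $y\in\cH^m$; see \cite{Kato}.

\begin{proposition}\label{P:hilbert}
There are solutions $F_1,\dots,F_6$ of \eqref{hier}, and a function
$\zeta\ge0$ in $L^\infty_t(L^2_x\cap L^\infty_x)$, such that for every
$\lambda<\alpha$
\begin{equation}\label{Fk}
\sum_{k=1}^6|F_k|+|DF_6|\le C_\lambda\,\zeta(t,x)\,J^\lambda,\qquad
|D\log M|\le\zeta(t,x)\,p^0 .
\end{equation}
The component $M\,y_k\cdot\phi$ of $F_k$ in the null space of $L$ may be given
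any initial value $y_k(0)\in H^{15-2k}$.
\end{proposition}

\begin{proof}
Call a map $\xi\mapsto\Phi(\xi)$ a \emph{profile} if, for each
$\lambda\in(\frac12,\alpha)$, it is smooth from some neighborhood of $\Xi$ into
$X_{J^\lambda}$. By \eqref{JM}, $e^{\xi\cdot\phi}$ is a profile. Profiles are
preserved by $\partial_\xi$, by multiplication by functions of $p$ of
polynomial growth, and, by \eqref{Qest}, by $Q$. The operator
$\nu^{-1}\widetilde L$ on $X_{J^\lambda}$ is smooth in $\xi$ by \eqref{Qest},
and it is invertible on $\Xi$ by Lemma \ref{L:inv}. Inversion of bounded
operators is smooth, so $\widetilde L^{-1}$ also preserves profiles.

Let $\cF_m$ be the set of finite sums $\sum_if_i(t,x)\,\Phi_i(\xi(t,x))$, with
$f_i\in\cH^m$ and profiles $\Phi_i$. For $3\le m\le14$, this set is preserved
by $Q$ and $\widetilde L^{-1}$, and $D$ maps it into $\cF_{m-1}$. Also
$DM\in\cF_{14}$.

We construct $F_k\in\cF_{15-2k}$ with $\int\phi\,DF_k\,dp=0$ by induction. We
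have $S_k\in\cF_{16-2k}$. By the preceding step, or by \eqref{rE} if $k=1$, we
also have $\int\phi S_k\,dp=0$. Put
\[
F_k=G_k+M\,y_k\cdot\phi,\qquad G_k=\widetilde L^{-1}S_k\in\cF_{16-2k}.
\]
Then \eqref{hier} holds by Lemma \ref{L:inv}. The condition
$\int\phi\,DF_k\,dp=0$ is the system \eqref{hyp} for $y_k$, with
\[
\mathbf A^0=\int M\,\phi\otimes\phi\,dp,\qquad
\mathbf A^j=\int\hat p^jM\,\phi\otimes\phi\,dp,\qquad
f=-\int\phi\,DG_k\,dp .
\]
Since $f\in\cH^{15-2k}$, it has a solution $y_k\in\cH^{15-2k}$. This completes
the induction.

Now all the $F_k$ and $DF_6$ lie in $\cF_2$. Take for $\zeta$ the sum of
$C|\nabla_{t,x}\xi|$ and the absolute values of their finitely many
coefficients $f_i$.
\end{proof}

Put $U=\sum_{k=1}^6\eps^{k-1}F_k$. By \eqref{hier}, the function
\eqref{expansion} solves \eqref{rB} if and only if
\begin{equation}\label{rem}
\eps DR+\nu_MR=KR+2\eps Q(V,R)+\eps S,\qquad V=U+\tfrac12\eps^2R,
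\end{equation}
where
\[
S=\eps^3\Big(\sum_{i+j\ge7,\ i,j\le6}\eps^{i+j-7}Q(F_i,F_j)-DF_6\Big).
\]
For every admissible $W$, the bounds \eqref{Fk} and \eqref{Qest} give
$|U|_W\le C\zeta$ and $|S|\le C\zeta\nu W$.

\subsection{Relativistic Boltzmann estimates}

Let $W$ be admissible. Constants in this section depend on $W$ only through
$\lambda$ and $C_W$. Write $\|R\|_W=\sup_x|R|_W$ and
\[
Z(t)=\sup_{t'\le t}\|R(t')\|_W,\qquad
E(t)=\sup_{t'\le t}\big\|R(t')/\sqrt{M(t')}\big\|_2 .
\]
The first two lemmas concern a solution $R$ of \eqref{rem} on an interval
$[0,t_1]\subset[0,T]$ that satisfies
\begin{equation}\label{boot}
Z(t_1)\le\eps^{-2},\qquad E(0)<\infty .
\end{equation}
Then $\|V\|_W\le C$, so we may treat \eqref{rem} as a linear equation.

\begin{lemma}[$L^2$ estimate]\label{L:L2}
Assume \eqref{boot}. If $\eps$ is small, then for $t\le t_1$
\[
E(t)^2\le CE(0)^2+C\int_0^t\big(\eps^3Z(t')^2+1\big)\,dt' .
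\]
\end{lemma}

\begin{lemma}[$L^\infty$ estimate]\label{L:Linf}
Assume \eqref{boot}. If $\eps$ is small, then for $t\le t_1$
\[
Z(t)\le C\big(Z(0)+1+\eps^{-3/2}E(t)\big).
\]
\end{lemma}

The third lemma is used only for fixed $\eps$.

\begin{lemma}[Comparison]\label{L:comp}
Let $A,\kappa>0$ and $d\ge0$. Let $v\ge0$ be Lipschitz along characteristics on
$[0,T]$, with $v/e_\kappa$ bounded. If $v(0)\le d\,e_\kappa$ and
$Dv\le A\bar Q(e_\kappa,v)+d\,e_\kappa$, then
$v\le C_{A,\kappa,T}\,d\,e_{\kappa/2}$.
\end{lemma}

We deduce the theorem first and prove the lemmas afterwards. Integrating along
characteristics and using $\nu_M\ge c\nu$ shows that a solution of
$\eps DR+\nu_MR=G$ satisfies, for $t\ge t_0$,
\begin{equation}\label{duh}
\frac{|R(t,x,p)|}{W(p)}\le\|R(t_0)\|_W+\int_0^{t-t_0}
\frac{e^{-c\nu\tau/\eps}}\eps\,
\frac{|G(t-\tau,x-\tau\hat p,p)|}{W(p)}\,d\tau .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
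\emph{Step 1: existence.} Let $\cN_W=\eps^{3/2}Z(0)+E(0)$. We claim that there
is $c_1>0$ such that, if $\eps$ is small and $\cN_W\le c_1\eps^{-1/2}$, then
\eqref{rem} has a solution on $[0,T]$ with
\begin{equation}\label{apriori}
\eps^{3/2}Z(t)+E(t)\le C(\cN_W+1).
\end{equation}
Under \eqref{boot}, this bound follows for $t\le t_1$ by inserting Lemma
\ref{L:Linf} into Lemma \ref{L:L2} and applying Gronwall's inequality.

Suppose that $\|R(t_0)\|_W\le\frac14\eps^{-2}$. On $[t_0,t_0+\tau_0]$, consider
the ball of functions with $\sup_t\|R\|_W\le\eps^{-2}$. Send $R$ to the
solution $\widetilde R$ of $\eps D\widetilde R+\nu_M\widetilde R=G(R)$ with the
given value at $t_0$, where $G(R)$ is the right side of \eqref{rem}. By
\eqref{Qest}, \eqref{Kest} and \eqref{duh}, this map has Lipschitz constant at
most
\[
C(\eta_N+\eps)+C_N\tau_0/\eps .
\]
This is at most $\frac12$ if we fix $N$ large and then take $\eps$ and
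$\tau_0/\eps$ small. The image of $0$ has norm at most
$\frac14\eps^{-2}+C\le\frac12\eps^{-2}$. So the map has a fixed point in the
ball, and the solution extends to $t_1=\min(t_0+\tau_0,T)$ with \eqref{boot}.
If $c_1$ and $\eps$ are small, \eqref{apriori} gives
$Z(t_1)\le\frac14\eps^{-2}$. We start at $t_0=0$ and repeat this step until we
reach $T$.

\emph{Step 2: uniqueness, sign and regularity.} Let $F$ and $G$ be solutions of
\eqref{rB}, both bounded by $Ce_\kappa$. Then $\eps D(F-G)=Q(F+G,F-G)$. If they
have the same data, Lemma \ref{L:comp} with $v=|F-G|$ and $d=0$ gives $F=G$.

Write $F=F_+-F_-$. Where $F<0$ we have $Q(F_+,F_+)\ge0$, and hence
\[
\eps DF_-=-Q(F,F)\le Q(F_+,F_+)-Q(F,F)=Q(F_++F,F_-).
\]
Elsewhere $DF_-=0$ almost everywhere. If $F(0)\ge0$, the lemma gives $F_-=0$.

Now assume the hypothesis on $\nabla_xF(0)$. Let $F^h$ be the translate of $F$
by $h$ along a coordinate axis, and let $\Delta_h=(F^h-F)/h$. Then
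$\eps D\Delta_h=Q(F+F^h,\Delta_h)$, so the lemma gives
$|\Delta_h|\le Ce_{\kappa/2}$ uniformly in $h$. Next,
\[
\eps D(\Delta_h-\Delta_k)=Q(F+F^h,\Delta_h-\Delta_k)+Q(F^h-F^k,\Delta_k).
\]
The last term is at most $C(|h|+|k|)e_{\kappa/4}$, by Lemma \ref{L:freq}. A
second application of Lemma \ref{L:comp}, with $\kappa/4$ in place of $\kappa$,
shows that $\Delta_h$ converges uniformly as $h\to0$. For each $p$, the function
$F$ is Lipschitz in $x$ and along characteristics, so it is continuous in
$(t,x)$. Hence $\nabla_xF$ is continuous in $(t,x)$. So is
$DF=\eps^{-1}Q(F,F)$, by dominated convergence. Thus $F$ is classical.

\emph{Step 3: choice of the weight.} Fix $\lambda\in(\frac12,\alpha)$ and put
$\kappa_0=(\lambda-\frac12)/(2\theta_M)$. For $k,\kappa\ge0$ with
$k\kappa\le\kappa_0$, let
\[
W=\sqrt J\,(p^0)^{-9}(1+\kappa p^0)^{-k}.
\]
These weights are admissible with one constant $C_W$. Indeed,
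$(1+\kappa p^0)^k\le e^{\kappa_0p^0}$, $p^0\le2p'^0q'^0$ and
$1+\kappa p^0\le(1+\kappa p'^0)(1+\kappa q'^0)$. So Step 1 applies to all of
them with the same constants. Put $c_0=c_1/4$.

The choice $k=0$ gives existence and \eqref{main} for $\ell=9$. It also gives
\eqref{conv}, because $F^\eps-M=\eps U+\eps^3R$ and
\[
\eps^3\big(\|R\|_2+\|R\|_\infty\big)\le C\eps^{3/2}(\cN_9+1)\le C\eps .
\]

Let $k=\ell-9>0$ and $\cN_\ell<\infty$. From $(1+z)^k\le2+C_kz^k$ we get
$\cN_W\le2\cN_9+C_k\kappa^k\cN_\ell$. Choose $\kappa$ by
\[
\kappa^k=c_k\,\frac{\cN_9+1}{\cN_\ell+1},\qquad
c_k=\min\big(C_k^{-1},(\kappa_0/k)^k\big).
\]
Then $k\kappa\le\kappa_0$, and $\cN_W\le3\cN_9+1\le c_1\eps^{-1/2}$ for
$\eps\le(c_1/4)^2$. By uniqueness, the solution given by Step 1 is the one
already found. Since $1/W\ge\kappa^k(p^0)^\ell/\sqrt J$, the bound
\eqref{apriori} implies \eqref{main}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:L2}]
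Fix $(t,x)$ and write $Z=Z(t)$. By \eqref{rem}, \eqref{Qest} and \eqref{Fk},
\[
\int D\Big(\frac{R^2}M\Big)dp+\frac2\eps(LR,R)_M
\le C|R|_\nu^2+\zeta\int p^0\frac{R^2}M\,dp+C\zeta|R|_M .
\]
Since $\nu\le p^0$, the bound \eqref{coer} with $\kappa=1$ gives
$|R|_\nu^2\le C|R|_M^2+C(LR,R)_M$. We split the next term according to whether
$p^0\le\delta\nu/\eps$. By \eqref{coer} with $\kappa=\delta/\eps$, the part
where this holds is at most
\[
C|R|_M^2+\frac{C\delta}\eps(LR,R)_M .
\]
Fix $\delta>0$ so that $C\delta\le1$. On the other part we have
$\delta/\eps<p^0/\nu\le(p^0)^3$, and hence
\[
p^0|R|/\sqrt M\le CZ(p^0)^{-8}\le C\eps^{3/2}Z(p^0)^{-7/2}.
\]
That part is therefore at most $C\zeta\eps^{3/2}Z|R|_M$. For small $\eps$ the
terms containing $L$ are absorbed, and we obtain
\[
\int D\Big(\frac{R^2}M\Big)dp\le C|R|_M^2+\zeta^2(\eps^3Z^2+1).
\]
Multiply by $e^{-\kappa|x|}$, with $0<\kappa\le1$, and integrate in $x$ and in
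time. This is legitimate because $R^2/M$ and $D(R^2/M)$ are bounded by
$C_\eps(p^0)^{-17}$. Since $|De^{-\kappa|x|}|\le e^{-\kappa|x|}$, Gronwall's
inequality bounds $\int e^{-\kappa|x|}|R|_M^2\,dx$ by the right side in the
lemma, uniformly in $\kappa$. Let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Linf}]
Write $Z=Z(t)$ and $E=E(t)$, which are finite by \eqref{boot} and Lemma
\ref{L:L2}. Let $\rho_N=\int_{p^0\le N}|R|\,dp$. By \eqref{Qest} and
\eqref{Kest}, up to time $t$ the right side of \eqref{rem} is at most
$\nu W[(\eta_N+C\eps)Z+C+C_N\rho_N]$ in absolute value. So \eqref{duh} gives,
for $t'\le t$ and every $N$,
\begin{multline}\label{point}
\frac{|R(t',x,p)|}{W(p)}\le C\big[Z(0)+1+(\eta_N+\eps)Z\big]\\
+C_N\int_0^{t'}\frac\nu\eps\,e^{-c\nu\tau/\eps}\,
\rho_N(t'-\tau,x-\tau\hat p)\,d\tau .
\end{multline}
Take the supremum in \eqref{point}, with a fixed large $N=N_1$ and small
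$\eps$. This gives
\begin{equation}\label{Zrho}
Z\le C\Big(Z(0)+1+\sup_{t'\le t,\ x}\rho_{N_1}\Big).
\end{equation}

Next integrate \eqref{point} over $p^0\le N_1$, leaving $N$ free. On this ball
$\nu$ and $W$ are bounded above and below. The map $p\mapsto x-\tau\hat p$ is
injective, and its Jacobian has absolute value $\tau^3(p^0)^{-5}$. By H\"older's
inequality, at any time up to $t$,
\[
\int_{p^0\le N_1}\rho_N(x-\tau\hat p)\,dp\le C\tau^{-3/4}\|\rho_N\|_{L^4_x}
\le C_N\tau^{-3/4}(ZE)^{1/2}.
\]
Here we used $\|\rho_N\|_{L^\infty_x}\le C_NZ$ and
$\|\rho_N\|_{L^2_x}\le C_NE$. Moreover,
\[
\int_0^\infty\eps^{-1}e^{-c\tau/\eps}\tau^{-3/4}\,d\tau=C\eps^{-3/4}.
\]
Inserting the resulting bound for $\rho_{N_1}$ into \eqref{Zrho}, we find
\[
Z\le C\big[Z(0)+1+(\eta_N+\eps)Z\big]+C_N\big(\eps^{-3/2}EZ\big)^{1/2},
\]
with $C$ independent of $N$. Fix $N$ large, take $\eps$ small, and apply
Young's inequality.
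\end{proof}

\begin{proof}[Proof of Lemma \ref{L:comp}]
Let $\Gamma=e^{\Lambda t}e_{\kappa(1-t/2T)}$, with $\Lambda>0$. Conservation of
energy and Lemma \ref{L:freq} give $\bar Q(e_\kappa,\Gamma)\le C\nu\Gamma$,
with $C$ independent of $\Lambda$. Since $\nu=o(p^0)$, we can choose $\Lambda$
so that
\[
\partial_t\Gamma=\Big(\Lambda+\frac{\kappa p^0}{2T}\Big)\Gamma
\ge2A\bar Q(e_\kappa,\Gamma).
\]
The number $\Theta=\sup v/\Gamma$ is finite. Integration along characteristics
gives $v\le(1+T)d\,\Gamma+\frac12\Theta\Gamma$. Hence $\Theta\le2(1+T)d$.
\end{proof}

\section{Two examples concerning the hypotheses}\label{S:examples}

\subsection{The weight on the initial data}

In \cite[Theorem 2]{SS}, the supremum norms on both sides of \eqref{main} are
printed with $\sqrt M$ in place of $\sqrt J$. The proof there estimates
$R/\sqrt J$ in terms of $R(0)/\sqrt J$. We show that the printed version cannot
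hold.

Take the stationary solution of \eqref{rE} with the fluid at rest,
$\theta=\theta(x)$ and $n=1/\theta$. Let $\theta-1$ be smooth, compactly
supported and not identically zero, with $1\le\theta\le1.1$. Then \eqref{JM}
holds with $\theta_M=1$ and $\alpha=0.9$. By \eqref{Fk} and Young's inequality,
\[
\eps|U|\le C\eps\zeta J^{0.85}\le M+C\eps^3\zeta^3J^{0.55}.
\]
Let $R(0)=\psi(x)\sqrt M\,(p^0)^{-\ell}$, where $\psi\in L^2\cap L^\infty$ is
positive and continuous, and dominates a large multiple of $\zeta(0,\cdot)^3$.
Then $F^\eps(0)\ge\frac12\eps^3R(0)>0$, and the right side of the printed
estimate is bounded uniformly in $\eps$.

Suppose that a solution satisfied that estimate. Then
$0\le F^\eps\le C_\eps\sqrt M$. Dropping the gain term gives
$DF^\eps\ge-C_\eps\nu F^\eps$, so that
\[
C_\eps\sqrt{M(x+T\hat p,p)}\ge F^\eps(T,x+T\hat p,p)
\ge\tfrac12\eps^3e^{-C_\eps T\nu}\,\psi(x)\sqrt{M(x,p)}\,(p^0)^{-\ell}.
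\]
Take logarithms, divide by $p^0$, and let $p\to\infty$ in a direction $e$.
Since $\nu=o(p^0)$, we get $\theta(x+Te)\ge\theta(x)$ for every $x$ and every
unit vector $e$. Iterating from a point where $\theta>1$ contradicts the
compact support of $\theta-1$.

\subsection{Concentration at grazing angles}

The proof in \cite{SS} invokes the estimate
$(LR,R)_M\ge\delta_0|R-\mathbf PR|_\nu^2$, where $\mathbf P$ projects onto the
null space of $L$. This does not follow from \eqref{H1} and \eqref{H2} alone.

Let $\sigma=\one_{\{\vartheta\le g^{-3/2}\}}$. Then \eqref{H1} holds with
$a=b=\gamma=0$. The total cross-section is comparable to $\min(1,g^{-3})$, so
\eqref{H2} holds with $\beta=-3$. By \eqref{angles}, every collision with
$\sigma>0$ satisfies $\lp q{q'}-1\le C\min(1,g^{-1})$. It follows that
\[
|p^0-p'^0|=|q^0-q'^0|\le Cq^0g^{-1/2}.
\]
Take $M=J$ and $R_j=J\varphi(p^0-j)$, where $\varphi\ne0$ is smooth and
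supported in $[0,1]$. By \eqref{dirichlet}, (S) and $s\ge p^0/q^0$,
\begin{align*}
(LR_j,R_j)_M&\le C\int_{j\le p^0\le j+1}J(p)
\int BJ(q)\frac{(q^0)^2}g\,dq\,d\omega\,dp\\
&\le C\int_{j\le p^0\le j+1}J(p)(p^0)^{-2}\,dp\le Cj^{-1/2}|R_j|_\nu^2 .
\end{align*}
On the other hand, $|\mathbf PR_j|_\nu=o(|R_j|_\nu)$, because the support of
$R_j$ moves to infinity and $J$ decays exponentially. So no $\delta_0>0$
exists for this kernel.

\begin{thebibliography}{99}

\bibitem{Caf} R. E. Caflisch, \emph{The fluid dynamic limit of the nonlinear
Boltzmann equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 651--666.

\bibitem{CP} F. Castella and B. Perthame, \emph{Estimations de Strichartz pour
les \'equations de transport cin\'etique}, C. R. Acad. Sci. Paris S\'er. I
\textbf{322} (1996), 535--540.

\bibitem{dG} S. R. de Groot, W. A. van Leeuwen and Ch. G. van Weert,
\emph{Relativistic kinetic theory}, North-Holland, Amsterdam, 1980.

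\bibitem{DHWY} R. Duan, F. Huang, Y. Wang and T. Yang, \emph{Global
well-posedness of the Boltzmann equation with large amplitude initial data},
Arch. Ration. Mech. Anal. \textbf{225} (2017), 375--424.

\bibitem{DE} M. Dudy\'nski and M. L. Ekiel-Je\.zewska, \emph{On the linearized
relativistic Boltzmann equation. I}, Comm. Math. Phys. \textbf{115} (1988),
607--629.

\bibitem{GS} R. T. Glassey and W. A. Strauss, \emph{Asymptotic stability of the
relativistic Maxwellian}, Publ. Res. Inst. Math. Sci. \textbf{29} (1993),
301--347.

\bibitem{Grad} H. Grad, \emph{Asymptotic theory of the Boltzmann equation. II},
Rarefied Gas Dynamics, Vol. I, Academic Press, New York, 1963, 26--59.

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, \emph{Factorization of
non-symmetric operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr.
\textbf{153} (2017).

\bibitem{Guo} Y. Guo, \emph{Decay and continuity of the Boltzmann equation in
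bounded domains}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 713--809.

\bibitem{GJJ1} Y. Guo, J. Jang and N. Jiang, \emph{Local Hilbert expansion for
the Boltzmann equation}, Kinet. Relat. Models \textbf{2} (2009), 205--214.

\bibitem{GJJ2} Y. Guo, J. Jang and N. Jiang, \emph{Acoustic limit for the
Boltzmann equation in optimal scaling}, Comm. Pure Appl. Math. \textbf{63}
(2010), 337--361.

\bibitem{GX} Y. Guo and Q. Xiao, \emph{Global Hilbert expansion for the
relativistic Vlasov--Maxwell--Boltzmann system}, Comm. Math. Phys.
\textbf{384} (2021), 341--401.

\bibitem{Kato} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric
hyperbolic systems}, Arch. Ration. Mech. Anal. \textbf{58} (1975), 181--205.

\bibitem{LS} C. D. Levermore and W. Sun, \emph{Compactness of the gain parts of
the linearized Boltzmann operator with weakly cutoff kernels}, Kinet. Relat.
Models \textbf{3} (2010), 335--351.

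\bibitem{OWX} Z. Ouyang, L. Wu and Q. Xiao, \emph{Hilbert expansion for Coulomb
collisional kinetic models}, arXiv:2207.00126.

\bibitem{SS} J. Speck and R. M. Strain, \emph{Hilbert expansion from the
Boltzmann equation to relativistic fluids}, Comm. Math. Phys. \textbf{304}
(2011), 229--280. We refer to the version arXiv:1009.5033.

\bibitem{StrainSoft} R. M. Strain, \emph{Asymptotic stability of the
relativistic Boltzmann equation for the soft potentials}, Comm. Math. Phys.
\textbf{300} (2010), 529--597.

\bibitem{StrainCoord} R. M. Strain, \emph{Coordinates in the relativistic
Boltzmann theory}, Kinet. Relat. Models \textbf{4} (2011), 345--359.

\bibitem{UA} S. Ukai and K. Asano, \emph{The Euler limit and initial layer of
the nonlinear Boltzmann equation}, Hokkaido Math. J. \textbf{12} (1983),
311--332.

\bibitem{Vidav} I. Vidav, \emph{Spectra of perturbed semigroups with
applications to transport theory}, J. Math. Anal. Appl. \textbf{30} (1970),
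264--279.

\bibitem{WX} Y. Wang and C. Xiao, \emph{Hydrodynamic limit and Newtonian limit
from the relativistic Boltzmann equation to the classical Euler equations},
arXiv:2308.16646.

\end{thebibliography}

\end{document}
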